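\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}

\title{Final motions in the $N$-body problem with decreasing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Newtonian $N$-body problem in which all masses are multiplied by an arbitrary positive non-increasing function $\mu$ of time. We describe the final motions and prove that a rotating system can remain a single cluster for ever if and only if $\liminf_{t\to\infty}\mu(t)^3\int_0^t s\mu(s)\,ds>0$. When this condition fails, almost every motion of at most linear growth breaks up into single bodies.
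\end{abstract}

\maketitle

\section{Introduction}

The $N$-body problem with decreasing mass is determined by positive numbers $m_1,\dots,m_N$, where $N\ge2$, and a non-increasing function $\mu\colon[0,\infty)\to(0,\infty)$. Its equations are
\begin{equation}\label{eq:1}
	\ddot x_i=\mu(t)\sum_{j\ne i}m_j\frac{x_j-x_i}{|x_j-x_i|^3},\qquad x_i\in\RR^3 .
\end{equation}
They describe bodies of masses $\mu(t)m_i$ which lose matter isotropically, or bodies of fixed masses under a decreasing constant of gravitation. We keep the barycentre at the origin, and we do not assume that $\mu$ is continuous. A \emph{motion} is a collision-free solution defined on some half-line $[t_0,\infty)$. For $N=2$ and $m_1+m_2=1$, the vector $y=x_1-x_2$ satisfies
\begin{equation}\label{eq:2}
	\ddot y=-\mu(t)\frac{y}{|y|^3},
\end{equation}
an equation introduced by Gyld\'en \cite{Gy} in 1884.

The question we address is which laws $\mu$ force a gravitating system to fall apart.

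For constant $\mu$, the form of the final motions was found by Pollard \cite{Po} and by Marchal and Saari \cite{MS}. Either $\max_i|x_i(t)|/t\to\infty$, or there are vectors $A_i$ such that
\begin{equation}\label{eq:3}
	x_i(t)=tA_i+O(t^{2/3}).
\end{equation}
Whenever the limits $A_i=\lim x_i(t)/t$ exist, a maximal set of bodies with the same $A_i$ is called a \emph{cluster}. The \emph{spin} of a cluster is its angular momentum about its own barycentre.

For variable $\mu$, most of the literature concerns two bodies and special laws. Meshchersky \cite{Me} integrated \eqref{eq:2} when $\mu^{-2}$ is a polynomial of degree at most two; see \cite{Be} for further integrable cases. For $\mu=1/t$ his change of variables reduces \eqref{eq:1} to the case of constant masses for every $N$, see \cite{LB}. Jeans \cite{Je} argued by averaging that, if mass is lost slowly, the eccentricity stays constant and the semi-major axis grows like $1/\mu$. The small parameter in this argument is
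\begin{equation}\label{eq:4}
	\psi=-\dot\mu/\mu^3 .
\end{equation}
The transition to escape as $\psi$ grows, and the special role of the law $\mu\sim t^{-1/2}$, are familiar from asymptotic and numerical studies, see \cite{AAB,Ha,VW,Ve}. For many bodies there are approximate treatments of very slow and of sudden loss, see \cite{Hi}. We are not aware of a criterion valid for arbitrary laws, even when $N=2$.

In this article we give such a criterion for every $N$. It is expressed in terms of
\[
	R(t)=\Big(1+\int_0^t s\mu(s)\,ds\Big)^{1/3}
	\qquad\text{and}\qquad
	\Lambda=\liminf_{t\to\infty}\ \mu(t)^3\int_0^t s\mu(s)\,ds\in[0,\infty].
\]
The first result extends \eqref{eq:3}. It follows from Theorems~\ref{thm:1} and~\ref{thm:4}.

\begin{maintheorem}\label{thm:A}
For every motion, either $\max_i|x_i(t)|/t\to\infty$, or there are vectors $A_i$ such that
\[
	x_i(t)=tA_i+O(R(t)),\qquad i=1,\dots,N.
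\]
For no $\mu$ can $O(R)$ be replaced by $o(R)$.
\end{maintheorem}

The criterion itself combines Theorems~\ref{thm:2} and~\ref{thm:4}.

\begin{maintheorem}\label{thm:B}
A motion with non-zero angular momentum which consists of a single cluster exists if and only if $\Lambda>0$. More precisely, there is $C\ge1$, depending only on the masses, such that:
\begin{enumerate}
	\item[(a)] the spin of every cluster of every motion has a limit, whose length is at most $C\Lambda^{1/6}$;
	\item[(b)] every number in $[0,C^{-1}\Lambda^{1/6})$ is the length of the angular momentum of a motion which consists of a single cluster.
\end{enumerate}
\end{maintheorem}

When $\Lambda=0$, clusters without spin can still survive, but they are exceptional. This is proved in Theorem~\ref{thm:3}.

\begin{maintheorem}\label{thm:C}
If $\Lambda=0$, then for every $t_0$ the initial data at time $t_0$ of the motions which have a cluster of two or more bodies form a set of Lebesgue measure zero.
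\end{maintheorem}

Thus almost every motion of at most linear growth ends with $N$ bodies receding from one another at linear rates. We make no claim about the measure of the solutions which become singular in finite time or grow faster than linearly.

For regular laws, Theorem~\ref{thm:C} has a converse, which is contained in Theorem~\ref{thm:5}.

\begin{maintheorem}\label{thm:D}
Suppose that $\mu\in C^2$ and that $\psi$ has bounded variation on $[0,\infty)$. Then for all large $t_0$ there is a non-empty open set of initial data at time $t_0$ whose motions have $\{1,2\}$ as a cluster.
\end{maintheorem}

For example, under the Eddington--Jeans law $\dot\mu=-\kappa\mu^p$ with $p\ge1$, the conclusion of Theorem~\ref{thm:C} holds exactly when $p<3$, whatever the number of bodies. For general laws the threshold is not a power of $t$. Indeed, one can have $\Lambda=\infty$ although $\mu(t)=t^{-2/3}\log t$ along a sequence, and one can have $\Lambda=0$ although $\int\mu^2=\infty$. See Section~\ref{sec:4.3}.

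Our main tool is a convex function of the kind introduced into scattering theory by Graf \cite{Gr} and Yafaev \cite{Ya}. Its use for classical asymptotic velocities is explained in \cite[Chapter~5]{DG}. We apply it at all length scales at once. This gives a virial estimate which confines each cluster, for half of the time, to a small part of phase space, and which needs no information about energy or close encounters. The passage from such a bound to a null set, by Liouville's theorem, follows the approach to collisions in \cite{Sa,FK}.

The article is arranged as follows. Section~\ref{sec:2} fixes the notation and collects two elementary facts. The theorems are proved in Section~\ref{sec:3}. Section~\ref{sec:4} treats two bodies and particular laws.

\subsection*{Notation}
The letter $C$ denotes a positive constant which may differ between occurrences. We write $\#B$ for the number of elements of $B$, and $\vol$ for Lebesgue measure.

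\section{Preliminaries}\label{sec:2}

Solutions of \eqref{eq:1} have locally Lipschitz velocities and satisfy the equation almost everywhere. The vector field is measurable and locally bounded in $t$, and it is smooth and divergence free in the phase variables. Hence solutions are unique and depend continuously on the data, and the flow preserves Lebesgue measure wherever it is defined.

For $B\subset\{1,\dots,N\}$ we set $m_B=\sum_{i\in B}m_i$ and
\[
	\calX_B=\Big\{y\in(\RR^3)^B:\sum_{i\in B}m_iy_i=0\Big\},\qquad
	U_B(y)=\sum_{i,j\in B,\ i<j}\frac{m_im_j}{|y_i-y_j|}.
\]
Norms and gradients on $\calX_B$ refer to the scalar product $\sprod{y}{z}=\sum m_i\,y_i\cdot z_i$. The index $B$ is omitted when $B=\{1,\dots,N\}$, so that \eqref{eq:1} reads $\ddot x=\mu\nabla U(x)$. If $\pi$ is a partition of $B$, then $P_\pi$ denotes the orthogonal projection which replaces each $y_i$ by the barycentre of its block.

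Let $n=\#B$. A \emph{tree} on $B$ is a sequence of $n-1$ mergers of two blocks which leads from the partition into singletons to $\{B\}$. Suppose that the $k$th merger joins $D$ and $D'$. The corresponding \emph{Jacobi vector} $z_k(y)$ is the difference of the barycentres of $D$ and $D'$. For each tree, the map $y\mapsto(z_1(y),\dots,z_{n-1}(y))$ is a linear isomorphism of $\calX_B$ onto $(\RR^3)^{n-1}$, and
\begin{equation}\label{eq:5}
	\sum_{i\in B}m_i\,y_i\times v_i=\sum_{k=1}^{n-1}\tilde m_k\,z_k(y)\times z_k(v),
	\qquad \tilde m_k=\frac{m_Dm_{D'}}{m_D+m_{D'}} .
\end{equation}

We turn to the function $R$. Since $R(t)^3/t^2=t^{-2}+\int_0^1u\mu(tu)\,du$ is non-increasing, we have
\begin{equation}\label{eq:6}
	R(t)\le R(s)\le(s/t)^{2/3}R(t)\quad(0<t\le s),
	\qquad t^2\mu(t)\le2R(t)^3 .
\end{equation}
In particular, $R(t)=O(t^{2/3})$. Moreover,
\begin{equation}\label{eq:7}
	\liminf_{t\to\infty}\mu(t)R(t)=\Lambda^{1/3},
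\end{equation}
because either $\mu\to0$ or both sides are infinite. By \eqref{eq:6}, if $\Lambda>0$ then $R(t)\to\infty$.

We shall use a concave version of $R$. Up to constants it solves $\ddot\rho=-\mu/\rho^2$, an equation whose positive solutions were studied in \cite{Ta}.

\begin{proposition}\label{prop:1}
For $t>0$ let $\rho(t)=t\int_t^\infty R(s)s^{-2}\,ds$. Then $R\le\rho\le3R$ and $\dot\rho(t)\to0$. Moreover, almost everywhere,
\begin{equation}\label{eq:8}
	\ddot\rho=-\frac{\mu}{3R^2},
	\qquad\text{and hence}\qquad
	\frac{\mu}{3\rho^2}\le-\ddot\rho\le\frac{3\mu}{\rho^2}.
\end{equation}
\end{proposition}

\begin{proof}
The bounds for $\rho$ follow from \eqref{eq:6}. Next, $\dot\rho=\int_t^\infty R(s)s^{-2}\,ds-R/t$, which tends to zero. Finally, $\ddot\rho=-\dot R/t$ and $\dot R=t\mu/(3R^2)$.
\end{proof}

\begin{proposition}\label{prop:2}
Let $f$ be the maximum of finitely many functions $f_k$ which have locally Lipschitz derivatives on an open interval. Then, in the sense of distributions,
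\[
	\ddot f\ge\max\{\ddot f_k(t):f_k(t)=f(t)\}.
\]
\end{proposition}

\begin{proof}
Locally, $f+Ct^2$ is convex. So $\ddot f$ is a measure with non-negative singular part, and at almost every $t$ its density is given by the second order Taylor expansion of $f$. If $f_k(t)=f(t)$, then $f-f_k$ has a minimum at $t$. Hence this density is at least $\ddot f_k(t)$ for almost every such $t$.
\end{proof}

\section{The break-up of clusters}\label{sec:3}

\subsection{Graf-type functions}\label{sec:3.1}

Fix $B$ with $n=\#B\ge2$. For $\delta>0$ and $y\in\calX_B$ we put
\[
	g_\delta(y)=\max_\pi\Big(\norm{P_\pi y}^2+(n+1-\#\pi)\delta^2\Big),
\]
where $\pi$ runs over the partitions of $B$. A partition which attains the maximum is called \emph{$\delta$-optimal} for $y$. Testing with the partition into singletons gives the first of the inequalities
\begin{equation}\label{eq:9}
	\norm{y}^2\le g_\delta(y)\le\norm{y}^2+n\delta^2,
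\end{equation}
and the second is clear. The separation argument in the next proof is known from Hartigan's clustering method, see \cite{TV}.

\begin{proposition}\label{prop:3}
If $y$ is collision free and $\pi$ is $\delta$-optimal for $y$, then
\[
	\norm{y-P_\pi y}^2\le n\delta^2
	\qquad\text{and}\qquad
	|\sprod{P_\pi y}{\nabla U_B(y)}|\le C/\delta,
\]
where $C$ depends only on the masses.
\end{proposition}

\begin{proof}
The partition $\pi$ minimizes $J(\pi)+\delta^2\#\pi$, where $J(\pi)=\norm{y-P_\pi y}^2$. Comparison with the partition into singletons gives the first bound.

Let $D\ne D'$ be blocks of $\pi$, with barycentres $Y$ and $Y'$, and let $d=|Y-Y'|$. Merging them increases $J$ by $d^2m_Dm_{D'}/(m_D+m_{D'})$ and decreases $\#\pi$ by one. Hence $d\ge\delta/\sqrt{m_B}$.

Let $\theta=(1-\min_km_k/m_B)^{1/2}<1$. We claim that
\begin{equation}\label{eq:10}
	|y_i-Y|\le\theta|y_i-Y'|,\qquad i\in D.
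\end{equation}
This is trivial if $D=\{i\}$. Otherwise we move $i$ from $D$ to $D'$, which does not change $\#\pi$. The change of $J$ is
\[
	\frac{m_im_{D'}}{m_{D'}+m_i}|y_i-Y'|^2-\frac{m_im_D}{m_D-m_i}|y_i-Y|^2 .
\]
It is non-negative by minimality, and \eqref{eq:10} follows.

The function $\varphi(u)=|u-Y'|-|u-Y|$ is $2$-Lipschitz on $\RR^3$. By \eqref{eq:10}, for $i\in D$ we have $|y_i-Y'|\ge d/2$, and so $\varphi(y_i)\ge(1-\theta)d/2$. By symmetry, $\varphi(y_j)\le-(1-\theta)d/2$ for $j\in D'$. Therefore $|y_i-y_j|\ge(1-\theta)d/2$. Now
\[
	\sprod{P_\pi y}{\nabla U_B(y)}
	=-\sum_{i<j}m_im_j\frac{\big((P_\pi y)_i-(P_\pi y)_j\big)\cdot(y_i-y_j)}{|y_i-y_j|^3}.
\]
Pairs from the same block contribute nothing. A pair from $D\times D'$ contributes at most $C/d\le C/\delta$ in absolute value.
\end{proof}

By a \emph{subsystem} we mean a collision-free curve $y$ in $\calX_B$, defined on a half-line and having locally Lipschitz velocity, such that
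\begin{equation}\label{eq:11}
	\ddot y=\mu\nabla U_B(y)+h,\qquad \norm{h}\le\mu R^{-2}.
\end{equation}

\begin{proposition}\label{prop:4}
For every subsystem, $\norm{y(t)}/t$ has a limit in $[0,\infty]$. If the limit is zero, then there is $K$ such that $\norm{y(t)}\le KR(t)$ for all large $t$. When $\Lambda>0$, one may take $K$ depending only on the masses.
\end{proposition}

\begin{proof}
Let $f(t)=g_{\rho(t)}(y(t))^{1/2}$. Then $f=\max_\pi f_\pi$, where $f_\pi$ is the norm of the vector
\[
	\big(P_\pi y,\ n_\pi\rho\big)\in\calX_B\times\RR,\qquad n_\pi=(n+1-\#\pi)^{1/2}.
\]
By the convexity of the norm,
\[
	\ddot f_\pi\ge\frac{\mu\sprod{P_\pi y}{\nabla U_B(y)}+\sprod{P_\pi y}{h}+n_\pi^2\rho\ddot\rho}{f_\pi}.
\]
We have $f_\pi\ge n_\pi\rho\ge\rho$ and $f_\pi\ge\norm{P_\pi y}$. Hence, at the times when $f_\pi=f$, Proposition~\ref{prop:3} and \eqref{eq:8} give
\[
	\ddot f_\pi\ge-C\mu\rho^{-2}-\mu R^{-2}+\sqrt n\,\ddot\rho\ge C_0\ddot\rho,
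\]
where $C_0$ depends only on the masses. By Proposition~\ref{prop:2}, the function $f-C_0\rho$ is convex.

By \eqref{eq:9}, this function differs from $\norm{y}$ by $O(\rho)=o(t)$. So the limit of $\norm{y}/t$ exists. If it is zero, the convex function $f-C_0\rho$ is non-increasing, and therefore
\[
	\norm{y}\le f\le3C_0R+O(1).
\]
It remains to recall that $R\ge1$, and that $R\to\infty$ when $\Lambda>0$.
\end{proof}

\begin{theorem}\label{thm:1}
Let $x$ be a motion for which $\norm{x(t)}/t$ does not tend to infinity. Then $x(t)=tA+O(R(t))$ for some $A\in\calX$. If $B$ is a cluster of at least two bodies, with barycentre $X_B$, then for large $t$ the curve $y=(x_i-X_B)_{i\in B}$ is a subsystem with $h=O(\mu t^{-2})$.
\end{theorem}

\begin{proof}
Let $z=x/t$. By Proposition~\ref{prop:4}, $\norm{z}\to\ell<\infty$. We show that $z$ converges by an argument in the spirit of von Zeipel's theorem, see \cite{Mc}.

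Let $A$ be a limit point of $z$, and suppose that $z\not\to A$. Choose $\eta>0$ so small that $\norm{z(t)-A}>\eta$ for arbitrarily large $t$, and that $\xi_i\neq\xi_j$ whenever $\norm{\xi-A}\le\eta$ and $A_i\ne A_j$. Then there are times $s_k<t_k<u_k$ with $s_k\to\infty$ such that $z(t_k)\to A$, and $\norm{z-A}\le\eta$ on $[s_k,u_k]$ with equality at both ends.

Consider $\varphi(t)=\sprod{A}{x(t)}$. Pairs with $A_i=A_j$ do not contribute to $\ddot\varphi=\mu\sprod{A}{\nabla U(x)}$. Hence $|\ddot\varphi|\le Ct^{-2}$ on $[s_k,u_k]$. By Taylor's formula at $s_k$, on this interval $\varphi(t)/t$ differs from an affine function of $1/t$ by at most $C/s_k$. It follows that
\[
	\sprod{A}{z(t_k)}\le\max\big\{\sprod{A}{z(s_k)},\sprod{A}{z(u_k)}\big\}+o(1).
\]
The left side tends to $\ell^2$. The right side tends to $\ell^2-\eta^2/2$, because $2\sprod{A}{z}=\norm{A}^2+\norm{z}^2-\norm{z-A}^2$. This contradiction shows that $z\to A$.

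Bodies from different clusters are now at distance at least $t/C$ for large $t$. So the forces between them are $O(\mu t^{-2})=o(\mu R^{-2})$, which proves the second assertion. Since $y=o(t)$, Proposition~\ref{prop:4} gives $y=O(R)$.

Finally, for every cluster we have $|\ddot X_B|\le C\mu t^{-2}\le-C\ddot\rho$. Hence $\dot X_B$ converges, necessarily to the common value $A_B$ of $A_i$ for $i\in B$, and $|\dot X_B-A_B|\le C\dot\rho$. Integrating once more, we obtain $X_B=tA_B+O(R)$.
\end{proof}

\subsection{Fast loss of mass}\label{sec:3.2}

The free-fall time of a system of size $R(t)$ is of order
\[
	\tau(t)=\big(R(t)^3/\mu(t)\big)^{1/2}.
\]
Let $I_t=[t+\tau(t),t+2\tau(t)]$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:5}
Fix $K\ge1$ and a set $B$ with $n=\#B\ge2$. There are closed sets $\Omega_t\subset\calX_B\times\calX_B$ and a constant $C$, depending only on $K$ and the masses, with the following properties.
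\begin{enumerate}
	\item[(a)] $\vol\Omega_t\le C\big(\mu(t)R(t)\big)^{3(n-1)/2}$.
	\item[(b)] If $(y,v)\in\Omega_t$, then $\big|\sum m_i\,y_i\times v_i\big|\le C\big(\mu(t)R(t)\big)^{1/2}$.
	\item[(c)] Let $y$ be a subsystem with $\norm{y}\le KR$ at all large times. Then, for all large $t$, the set of $s\in I_t$ with $(y(s),\dot y(s))\in\Omega_t$ has measure at least $\tau(t)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $L=R(t)$, $\tau=\tau(t)$ and $V=L/\tau$. Then
\[
	\mu(t)=LV^2\qquad\text{and}\qquad LV=\big(\mu(t)R(t)\big)^{1/2}.
\]
Let $\Omega_t$ consist of the pairs $(y,v)$ such that, for at least one tree on $B$,
\begin{equation}\label{eq:12}
	|z_k(y)|\le C_1L,\qquad |z_k(y)|^{3/4}|z_k(v)|\le C_1L^{3/4}V,\qquad k=1,\dots,n-1 .
\end{equation}
The constant $C_1$ will be chosen at the end. Since $|z|^{-9/4}$ is locally integrable on $\RR^3$, for each $k$ these inequalities define a subset of $\RR^6$ of volume $C(LV)^3$. There are finitely many trees, so (a) holds. The inequalities also give $|z_k(y)||z_k(v)|\le CLV$, and (b) follows from \eqref{eq:5}.

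We now prove (c). By \eqref{eq:6} we have $t\le\sqrt2\,\tau$. Thus
\[
	R(t+3\tau)^3\le L^3+\tfrac12\mu(t)(t+3\tau)^2\le27L^3 .
\]
Consequently, if $t$ is large, then on $[t,t+3\tau]$
\[
	\norm{y}\le3KL,\qquad \mu\le LV^2,\qquad \norm{h}\le V^2/L .
\]
For $0<\delta\le L$ let $G(s)=g_\delta(y(s))$ and
\[
	u_\delta(s)=\max\big\{\norm{P_\pi\dot y(s)}:\pi\text{ is $\delta$-optimal for }y(s)\big\}.
\]
For every partition,
\[
	\frac{d^2}{ds^2}\norm{P_\pi y}^2
	=2\norm{P_\pi\dot y}^2+2\mu\sprod{P_\pi y}{\nabla U_B(y)}+2\sprod{P_\pi y}{h}.
\]
Hence Propositions~\ref{prop:2} and~\ref{prop:3} give
\[
	\ddot G\ge2u_\delta^2-CV^2L/\delta\qquad\text{on }(t,t+3\tau).
\]
We test this inequality with $\chi((s-t)/\tau)$, where $\chi\in C_c^\infty(0,3)$ is a fixed non-negative function equal to $1$ on $[1,2]$. By \eqref{eq:9}, $0\le G\le CL^2$. Therefore
\begin{equation}\label{eq:13}
	\frac1\tau\int_{I_t}u_\delta^2\,ds\le C\frac{L^2}{\tau^2}+CV^2\frac L\delta\le CV^2\frac L\delta .
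\end{equation}
Let $\delta_j=2^{-j}L$ for $j\ge0$. By \eqref{eq:13}, the mean of $\sum_j2^{-3j/2}u_{\delta_j}^2$ over $I_t$ is at most $CV^2$. By Chebyshev's inequality, on a subset of $I_t$ of measure at least $\tau/2$ we have
\begin{equation}\label{eq:14}
	u_{\delta_j}(s)\le C2^{3j/4}V\qquad\text{for all }j\ge0 .
\end{equation}

Fix such an $s$. We build a tree from the configuration $y(s)$ as follows. At each step we merge two blocks $D$ and $D'$ whose distance
\[
	d=\min\{|y_i-y_l|:i\in D,\ l\in D'\}
\]
is smallest. These distances do not decrease from one step to the next. So any two bodies of $D\cup D'$ are joined by a chain with links of length at most $d$, and the Jacobi vector of this merger satisfies
\begin{equation}\label{eq:15}
	|z_k(y)|\le nd\le CL .
\end{equation}
Moreover, every body of $D$ is at distance at least $d$ from every body outside $D$. The same is true for $D'$.

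By Proposition~\ref{prop:3}, the blocks of a $\delta$-optimal partition have diameter at most $C_2\delta$, where $C_2$ depends only on the masses. Let $j\ge0$ be the least integer with $C_2\delta_j<d$. Then $2^j\le CL/d$; for $j=0$ this follows from \eqref{eq:15}. If $\pi$ is $\delta_j$-optimal, then both $D$ and $D'$ are unions of blocks of $\pi$. Hence $z_k(\dot y)=z_k(P_\pi\dot y)$, and \eqref{eq:14} yields
\[
	|z_k(\dot y)|\le Cu_{\delta_j}(s)\le CV(L/d)^{3/4}.
\]
Together with \eqref{eq:15}, this gives \eqref{eq:12} with a constant $C_1$ depending only on $K$ and the masses.
\end{proof}

\begin{theorem}\label{thm:2}
The spin of every cluster has a limit. Its length is at most $C\Lambda^{1/6}$, where $C$ depends only on the masses.
\end{theorem}

\begin{proof}
A single body has no spin. For a larger cluster, let $y$ be the subsystem given by Theorem~\ref{thm:1}. The derivative of the spin is
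\[
	\sum m_i\,y_i\times h_i=O(Rt^{-2})=O(t^{-4/3}),
\]
so the limit exists. By Propositions~\ref{prop:4} and~\ref{prop:5}, for every large $t$ there is a time $s>t$ at which the length of the spin is at most $C(\mu(t)R(t))^{1/2}$. Now we apply \eqref{eq:7}. The constant depends on $K$. This does not matter if $\Lambda=0$, while for $\Lambda>0$ the number $K$ depends only on the masses.
\end{proof}

\begin{theorem}\label{thm:3}
Fix $t_0\ge0$. For a partition $\sigma$ of $\{1,\dots,N\}$, let $S_\sigma\subset\calX\times\calX$ be the set of initial data at time $t_0$ of the motions whose clusters are the blocks of $\sigma$.
\begin{enumerate}
	\item[(a)] If $\Lambda=0$ and $\#\sigma<N$, then $S_\sigma$ has measure zero.
	\item[(b)] If $\#\sigma=1$, then the outer measure of $S_\sigma$ is at most $C\Lambda^{(N-1)/2}$, where $C$ depends only on the masses.
\end{enumerate}
\end{theorem}

\begin{proof}
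The space $\calX$ is the orthogonal sum of $P_\sigma\calX$ and the spaces $\calX_B$ for $B\in\sigma$. We first locate the component $X=P_\sigma x$ of a motion with data in $S_\sigma$. If $\#\sigma=1$, this component is absent and the step is omitted.

Let $W$ be the part of $U$ which comes from pairs in different blocks, and let $F=P_\sigma\nabla W$. The map $F$ is homogeneous of degree $-2$ and smooth near $A=\lim x/t$. The internal forces of a block do not move its barycentre, so Theorem~\ref{thm:1} gives
\[
	\ddot X=\mu F(x)=\mu t^{-2}F(A)+O(t^{-7/3}).
\]
Let $\lambda(t)=\int_1^t\mu(s)s^{-1}\,ds$. Then
\[
	\frac{d}{dt}\big(X-t\dot X+\lambda F(A)\big)=O(t^{-4/3}).
\]
Since $\dot X=A+O(1/t)$ and $\lambda=O(\log t)$, the vector $X-t\dot X+\lambda F(\dot X)$ is bounded for large $t$. Hence there is an integer $K$ such that, for all large $s$, the point $(X(s),\dot X(s))$ belongs to
\[
	E_s=\big\{(\xi,w)\in(P_\sigma\calX)^2:\ W(w)<\infty,\ \norm{w}\le K,\ \norm{\xi-sw+\lambda(s)F(w)}\le K\big\}.
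\]
Integrating first in $\xi$, we see that $\vol E_s$ is finite and does not depend on $s$.

Increasing $K$, we may also assume that the component of $x$ in each $\calX_B$ has norm at most $KR$ at all large times. Let $S_{\sigma,K}$ be the part of $S_\sigma$ for which a given $K$ has both properties. Let $Z_{t,s}$ be the product of $E_s$ and of the sets $\Omega_t$ from Proposition~\ref{prop:5}, taken over the blocks with at least two elements. Then
\begin{equation}\label{eq:16}
	\vol Z_{t,s}\le C\big(\mu(t)R(t)\big)^{3(N-\#\sigma)/2}.
\end{equation}
Here we take the constant in the application of Chebyshev's inequality leading to \eqref{eq:14} to be $N$ times larger, and we enlarge $C_1$ accordingly. The exceptional subset of $I_t$ for each block then has measure at most $\tau(t)/(2N)$.

For an initial condition $\omega$ at time $t_0$, let $p_t(\omega)$ be the proportion of $s\in I_t$ such that the solution exists up to time $s$ and its state at time $s$ lies in $Z_{t,s}$. If $\omega\in S_{\sigma,K}$, then $p_t(\omega)\ge1/2$ for all large $t$. On the other hand, by the theorems of Fubini and Liouville,
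\[
	\int p_t(\omega)\,d\omega\le\sup_{s\in I_t}\vol Z_{t,s}.
\]
We let $t\to\infty$ along a sequence which realizes \eqref{eq:7}. By Fatou's lemma and \eqref{eq:16}, the outer measure of $S_{\sigma,K}$ is at most $C\Lambda^{(N-\#\sigma)/2}$, where $C$ depends only on $K$ and the masses.

Taking the union over $K$ proves (a), and it also proves (b) for $\Lambda=0$. If $\Lambda>0$ and $\#\sigma=1$, then by Proposition~\ref{prop:4} a single $K$, depending only on the masses, serves for the whole of $S_\sigma$.
\end{proof}

\subsection{Slow loss of mass}\label{sec:3.3}

For a solution of \eqref{eq:2} with angular momentum of length $c$, the distance $r=|y|$ satisfies
\begin{equation}\label{eq:17}
	\ddot r=f_c(t,r),\qquad f_c(t,r)=\frac{c^2}{r^3}-\frac{\mu(t)}{r^2}.
\end{equation}
Conversely, a positive solution of \eqref{eq:17} gives the planar solution $re^{i\vartheta}$ of \eqref{eq:2}, where $\dot\vartheta=c/r^2$. We use the classical method of lower and upper solutions, see \cite{DH}. By \eqref{eq:8},
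\begin{equation}\label{eq:18}
	k\ddot\rho\le-\frac{\mu}{(k\rho)^2}\le f_c(t,k\rho)\qquad\text{for all }k\ge3/2 .
\end{equation}

\begin{proposition}\label{prop:6}
Let $r_-$ be a positive function with locally Lipschitz derivative on $[t_0,\infty)$, where $t_0>0$. Suppose that $\ddot r_-\ge f_c(t,r_-)$ and that $r_-\le k\rho$ for some $k\ge3/2$. Then \eqref{eq:17} has a solution on $[t_0,\infty)$ with $r_-\le r\le k\rho$.
\end{proposition}

\begin{proof}
Replace the argument $r$ of $f_c$ by the nearest point of $[r_-(t),k\rho(t)]$. On $[t_0,T]$ the new right side is bounded, and it is Lipschitz in $r$. Consider its solutions with $r(t_0)=r_-(t_0)$. The value $r(T)$ depends continuously on $\dot r(t_0)$ and tends to $\pm\infty$ with it. So one of these solutions has $r(T)=r_-(T)$.

On a maximal interval where $r<r_-$, the function $r-r_-$ would be concave and would vanish at the ends, which is impossible. Similarly, by \eqref{eq:18}, the function $r-k\rho$ would be convex on a maximal interval where it is positive. Hence $r_-\le r\le k\rho$, and $r$ solves \eqref{eq:17}. Both $r$ and $\ddot r$ are locally bounded independently of $T$, so we may let $T\to\infty$ along a subsequence.
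\end{proof}

\begin{theorem}\label{thm:4}
There is $\gamma>0$, depending only on the masses, with the following property. If $c=0$ or $0<c<\Lambda^{1/6}/2$, then there is a motion with angular momentum of length $\gamma c$ such that $C^{-1}R\le\norm{x}\le CR$.
\end{theorem}

\begin{proof}
Let $r_-=\rho/2$. By \eqref{eq:7}, for large $t$ we have $c^2\le\mu R/4\le\mu r_-/2$. Then \eqref{eq:8} gives
\[
	\ddot r_-\ge-\frac{3\mu}{8r_-^2}\ge f_c(t,r_-).
\]
By Proposition~\ref{prop:6}, equation \eqref{eq:17} has a solution with $\rho/2\le r\le3\rho/2$ on a half-line. Let $\zeta=re^{i\vartheta}$ be the corresponding solution of \eqref{eq:2}.

Let $\xi$ minimize $U(\xi)+\norm{\xi}^2/2$ among the configurations in $\calX$ which lie in a fixed plane through the origin. We identify this plane with $\mathbb C$. Then $\nabla U(\xi)=-\xi$, and so $\nabla U(\zeta\xi)=-|\zeta|^{-3}\zeta\xi$. Hence $x=\zeta\xi$ is a motion. Its angular momentum has length $\norm{\xi}^2c$.
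\end{proof}

The motions just constructed need not fill a set of positive measure, see Example~\ref{ex:3}. To obtain an open set we use the energy integral of the Meshchersky case in which $\psi$ is constant. It is almost conserved when $\psi$ has bounded variation.

\begin{theorem}\label{thm:5}
Suppose that $\mu\in C^2$ and $\int_0^\infty|\dot\psi|\,dt<\infty$. Then for all large $t_0$ there is a non-empty open set of initial data at time $t_0$ whose motions have the clusters $\{1,2\},\{3\},\dots,\{N\}$ and satisfy
\[
	C^{-1}\le\mu|x_1-x_2|\le C.
\]
If also $\psi\to0$, these motions obey Jeans's law: the osculating eccentricity of the pair $\{1,2\}$ tends to a limit less than one, and the product of $\mu$ and the semi-major axis tends to a positive limit.
\end{theorem}

\begin{proof}
After a change of the unit of length we may assume that $m_1+m_2=1$. Then $y=x_1-x_2$ satisfies $\ddot y=-\mu y/|y|^3+h$, where $h$ is due to the other bodies. We put
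\[
	q=\mu|y|,\qquad w=\dot q/\mu^2,\qquad c=|y\times\dot y|,
\]
and
\[
	H=\frac{w^2}{2}+\Phi(q,c,\psi),\qquad
	\Phi(q,c,\psi)=\frac{c^2}{2q^2}-\frac1q-\frac{\psi^2q^2}{2}.
\]
With $h_r=h\cdot y/|y|$, the radial equation becomes $\dot w=-\mu^2\partial_q\Phi-\dot\psi q+h_r/\mu$. Therefore
\begin{equation}\label{eq:19}
	\dot H=-\dot\psi\,(qw+\psi q^2)+\frac{wh_r}{\mu}+\frac{c\dot c}{q^2},
	\qquad |\dot c|\le\frac{q|h|}{\mu}.
\end{equation}

The function $\psi$ has a finite limit $\psi_\infty$. Since $(\mu^{-2})\dot{}=2\psi$, we have $1/\mu=O(\sqrt t)$. Choose $c_0>0$ with $\psi_\infty^2c_0^6\le1/32$, and let $q_0=c_0^2$. Then $\Phi(q_0,c_0,\psi)\le-1/(2q_0)$ for every $\psi$, while
\begin{equation}\label{eq:20}
	\Phi(q,c_0,\psi_\infty)\ge-\frac{7}{16q_0}\qquad\text{for }q\in\{q_0/2,\,2q_0\}.
\end{equation}
Let $\sigma$ be the partition in the statement and let $X=P_\sigma x$. Fix $A\in P_\sigma\calX$ which takes different values on different blocks. For a small $\eta>0$ consider the inequalities
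\begin{equation}\label{eq:21}
	\frac{q_0}{2}<q<2q_0,\qquad |c-c_0|<\eta,\qquad \norm{\dot X-A}<\eta,\qquad H<-\frac{15}{32q_0}.
\end{equation}
We take the initial data at time $t_0$ which satisfy \eqref{eq:21} with $\eta/2$ in place of $\eta$, and in addition
\[
	H<-\frac{31}{64q_0},\qquad \norm{X-t_0A}<\eta t_0 .
\]
This set is open. It contains the data with $q=q_0$, $w=0$, $c=c_0$, $X=t_0A$ and $\dot X=A$.

As long as \eqref{eq:21} holds, $w$ is bounded, $|y|=O(\sqrt t)$ and $\norm{X-tA}<\eta t$. Hence, for small $\eta$ and large $t_0$, bodies from different blocks are at distance at least $t/C$. It follows that $|h|+\norm{\ddot X}\le C\mu t^{-2}$. By \eqref{eq:19}, the total variations of $H$, $c$ and $\dot X$ are at most
\[
	C\int_{t_0}^\infty\big(|\dot\psi|+t^{-2}\big)\,dt,
\]
which tends to zero as $t_0\to\infty$. So, for large $t_0$, none of the last three inequalities in \eqref{eq:21} can become an equality. Nor can $q$ reach $q_0/2$ or $2q_0$, since by \eqref{eq:20} and continuity we would have $H\ge\Phi>-15/(32q_0)$ there.

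Thus the solution exists and satisfies \eqref{eq:21} for all $t\ge t_0$, and $H$, $c$ and $\dot X$ converge. This proves the first assertion.

The osculating energy $E=|\dot y|^2/2-\mu/|y|$ satisfies $E/\mu^2=H+\psi qw+\psi^2q^2$. If $\psi\to0$, this quantity has a negative limit. The semi-major axis is $-\mu/(2E)$ and the square of the eccentricity is $1+2c^2E/\mu^2$, so the second assertion follows.
\end{proof}

\section{Applications}\label{sec:4}

\subsection{The problem of Gyld\'en}\label{sec:4.1}

Let $y$ be a motion of \eqref{eq:2}. Its energy $E=|\dot y|^2/2-\mu/|y|$ is non-decreasing, since $dE=-d\mu/|y|$. We call the motion \emph{bound} if $E\le0$ at all times. In that case the derivative of $|y|^{3/2}$ is bounded, so $y=o(t)$.

Otherwise, the inequality $\frac{d^2}{dt^2}|y|^2\ge4E$ shows that $|y|\ge t/C$ for large $t$. Then $\ddot y$ is integrable and $\dot y$ has a non-zero limit, and we say that the motion \emph{escapes}.

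\begin{corollary}\label{cor:1}
There is a critical angular momentum $c_*$, with
\[
	\tfrac12\Lambda^{1/6}\le c_*\le3\Lambda^{1/6},
\]
such that \eqref{eq:2} has a bound motion for every angular momentum $c<c_*$, while every motion with $c>c_*$ escapes.
\end{corollary}

\begin{proof}
Let $c_*$ be the supremum of the angular momenta of bound motions. The lower bound was obtained in the proof of Theorem~\ref{thm:4}.

Consider a bound motion, with distance $r$ and angular momentum $c$. By \eqref{eq:18} and Proposition~\ref{prop:2}, the function $\max\{r-3\rho/2,\,0\}$ is convex. It is $o(t)$, and therefore non-increasing. Hence $r\le9R/2+O(1)$. The inequality $E\le0$ now gives
\[
	c^2\le2\mu r\le9\mu R+O(\mu).
\]
If $\Lambda<\infty$, then $\mu\to0$, and \eqref{eq:7} gives the upper bound.

Finally, for $0\le c'<c$ we have $\ddot r\ge f_{c'}(t,r)$. So Proposition~\ref{prop:6}, with $r_-=r$ and $k$ large, provides a bound motion with angular momentum $c'$.
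\end{proof}

\subsection{Classical laws of mass loss}\label{sec:4.2}

\begin{corollary}\label{cor:2}
Suppose that $\mu\in C^2$ and that $\psi$ is eventually monotone. Then, for every $N$ and all masses, the conclusion of Theorem~\ref{thm:C} holds if and only if $\psi\to\infty$.
\end{corollary}

\begin{proof}
If $\psi\to\infty$, then $\mu=o(t^{-1/2})$, and so $\Lambda=0$. Otherwise $\psi$ has bounded variation, and Theorem~\ref{thm:5} applies.
\end{proof}

\begin{example}[The Eddington--Jeans law]\label{ex:1}
Let $\dot\mu=-\kappa\mu^p$ with $\kappa>0$ and $p\ge1$. Then $\psi=\kappa\mu^{p-3}$.

For $p<3$ we have $\Lambda=0$, and almost every motion of at most linear growth breaks up completely.

For $p=3$ we have $\Lambda=1/(6\kappa^2)$. An open set of binaries survives, but no cluster can keep a spin larger than $C\kappa^{-1/3}$. Moreover, the motions which consist of a single cluster occupy a phase volume of at most $C\kappa^{-(N-1)}$.

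For $p>3$ we have $\Lambda=\infty$. A single cluster can have any angular momentum, and an open set of binaries obeys Jeans's law.
\end{example}

\subsection{Discontinuous laws}\label{sec:4.3}

Let $0=t_0<t_1<\cdots$ tend to infinity, and let $\mu=\mu_j$ on $[t_j,t_{j+1})$, where $(\mu_j)$ is decreasing. On this interval, for $j\ge1$,
\begin{equation}\label{eq:22}
	\mu(t)^3\int_0^ts\mu(s)\,ds\ge\tfrac12\mu_j^3\,\mu_{j-1}t_j^2 .
\end{equation}

\begin{example}[The threshold is not a power]\label{ex:2}
Since $\int_0^ts\mu(s)\,ds\le\mu(0)t^2/2$, the condition $\Lambda>0$ requires $\mu(t)\ge t^{-2/3}/C$ for large $t$. This exponent cannot be improved. Take $\mu_j=t_j^{-2/3}\log t_j$, with $t_j$ growing so fast that $\mu_{j-1}(\log t_j)^3\to\infty$. Then \eqref{eq:22} gives $\Lambda=\infty$.

In the other direction, the choice $\mu_j=1/t_j$ gives $\Lambda=0$ however long the intervals $[t_j,t_{j+1})$ are. In particular, one can have $\Lambda=0$ together with $\int\mu^2\,dt=\infty$, although in this case Jeans's law predicts infinitely many revolutions.
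\end{example}

\begin{example}[Bound motions of measure zero]\label{ex:3}
We show that the hypothesis of Theorem~\ref{thm:D} cannot be replaced by $\Lambda=\infty$. Consider \eqref{eq:2}, and fix a probability measure, equivalent to Lebesgue measure, on the initial data at time $0$ with $c\ne0$.

Suppose that $\mu_0,\dots,\mu_j$ and $t_0,\dots,t_j$ have been chosen. They determine the eccentricity $e_j$ of the Kepler orbit which is followed after time $t_j$. If $e_j<1$, then everywhere on this orbit
\[
	|y||\dot y|^2\ge c^2/|y|\ge\mu_j(1-e_j).
\]
Choose $\mu_{j+1}<\mu_j/2$ so small that the event $0<\mu_j(1-e_j)\le2\mu_{j+1}$ has probability less than $2^{-j}$. Outside this event the energy is positive after the next jump, whenever that jump takes place. We may therefore choose $t_{j+1}>t_j+1$ so large that $\mu_{j+1}^3\mu_jt_{j+1}^2\ge j$.

By \eqref{eq:22}, the resulting law has $\Lambda=\infty$. Hence it has bound motions of every angular momentum. Nevertheless, almost every initial condition at time $0$ leads to escape.
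\end{example}

\end{document}
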